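\documentclass{article}
\usepackage{amsmath,amssymb}

\def\str{\rightarrow}
\def\kon{\wedge}
\def\prop#1#2{\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\qed{\hfill$\dashv$\vspace{2ex}}
\def\ev{\mathrm{ev}}
\def\El{\mathrm{El}\,}
\def\Fr{\mathbf{Fr}}
\def\Set{\mathit{Set}}
\def\colim{\mathop{\rm colim}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}

\begin{document}

\title{Intermutation and Little Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-6ex}

\begin{abstract}
\noindent This paper proves that, for every $n$, the operad of the
$n$-monoidal categories of Aguiar and Mahajan is equivalent to the little
$n$-cubes operad. These categories have $n$ monoidal structures connected by
intermutation, with $n$ different unit objects, and none of the connecting
arrows is assumed to be invertible. For $n=2$ they are the duoidal
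categories. The result was obtained by Balteanu, Fiedorowicz, Schw\"anzl and
Vogt for the case when all the unit objects coincide, where the operad is
made of finite posets. In general it is made of infinite categories that are
not preorders, and our proof does not use a coherence theorem for
intermutation. It follows that $n$-monoidal categories have the same homotopy
category as $E_n$-spaces, and that free $n$-monoidal categories are models of
configuration spaces.

We also prove that intermutation gives the derived form of the interchange of
Boardman and Vogt. Let $P$ be any $\Sigma$-free operad in categories whose
nullary part is trivial. Adding to $P$ an intermuting monoidal product with
the same unit yields the derived tensor product of $P$ and $E_1$. No
cofibrancy assumption is needed.
\end{abstract}

\noindent {\small {\it Keywords$\,$}: intermutation, duoidal categories,
iterated monoidal categories, operads, little cubes, loop spaces,
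Boardman--Vogt tensor product}

\section{\large\bf Introduction}
Let a category have two monoidal products $\vee$ and $\kon$, with unit
objects $\bot$ and $\top$. \emph{Intermutation}, as Do\v sen and Petri\'c
call it in \cite{DP}, is a natural transformation
\[
(A\kon B)\vee(C\kon D)\str(A\vee C)\kon(B\vee D),
\]
and its nullary companions are three arrows
\begin{equation}\label{units}
\bot\str\bot\kon\bot,\qquad \top\vee\top\str\top,\qquad \bot\str\top .
\end{equation}
A category with $n$ monoidal products, every two of which are connected in
this way, subject to the equations recalled in Section~2, is an
\emph{$n$-monoidal} category in the sense of Aguiar and Mahajan \cite{AM}.
For $n=2$ one says \emph{duoidal}. Every monoidal category with finite
products is an example. We determine the homotopy type of the operad $D_n$
that describes strict $n$-monoidal categories.

Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} studied the case where
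the unit objects coincide and the arrows (\ref{units}) are identities. We
call this case \emph{normal}. They connected it with loop spaces in two ways.
First, an iterated bar construction shows that the group completion of the
classifying space of such a category is an $n$-fold loop space. Second, their
operad $M_n$ is equivalent to the little $n$-cubes operad (see \cite{BM} for
another proof). The first result says that these categories carry an $n$-fold
loop structure. The second says that, up to homotopy, they carry nothing
else.

The first result has been freed from normality in stages. This was done in
\cite{DP} for $n=2$, with the first two arrows of (\ref{units}) invertible,
and the case $n>2$ was left open there. Petri\'c and Trimble \cite{PT}
treated symmetric structures, again with some arrows invertible. \v Cuki\'c
and Petri\'c \cite{CP} then obtained the bar construction for all strict
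$n$-monoidal categories. Already in \cite{DP} (Section~13) it is observed
that such results bear on the claim that it is the normal notion that
corresponds \emph{precisely} to $n$-fold loop spaces. To settle this matter
one needs the second result without normality. To our knowledge it has not
been obtained before, even for $n=2$.

\prop{Main Theorem}{For every $n\geq 1$, the map of operads $D_n\str M_n$
that identifies the unit objects induces a homotopy equivalence of
classifying spaces in every arity. Hence $D_n$ is an $E_n$-operad.}

The proof for $M_n$ in \cite{BFSV} rests on a coherence theorem, which
describes each $M_n(k)$ as a finite poset. For $n\geq 2$ the categories
$D_n(k)$ are infinite, since the unit objects generate infinitely many
nonisomorphic formulae without letters. They are not preorders either. The
two arrows from $\bot\kon\bot$ to $\bot$ obtained from $\bot\str\top$ are
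different for vector spaces with tensor product and direct sum. Nor does the
theorem follow formally from the additivity of little cubes. An equation
between arrows changes the nerve in all dimensions, and one has to show that
the equations of $D_n$ create no new homotopy.

Our method is to cut a formula into slices across its last product, in a way
that is natural and unique up to a contractible choice. Naturality forces
identifications between slicings. To see that these do no harm we need a
property of the operad of the remaining $n-1$ products, which we call
\emph{tameness}. Tameness is inherited by the same slicing argument, carried
out in the presence of an additional object that cannot be cut. This makes an
induction on $n$ possible.

Our second result concerns arbitrary operads. The strict interchange of
Boardman and Vogt is not homotopy invariant, as two interchanging monoid
structures collapse to a commutative one. The additivity theorem of
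Fiedorowicz and Vogt \cite{FV} therefore assumes cofibrant operads. We show
that for normal intermutation with a monoidal product no such assumption is
needed: the outcome is always the derived tensor product with $E_1$.

Several of our tools are borrowed. The decomposition by ordered partitions
goes back to Milgram's permutohedra \cite{Mil}, and its use with categories
to \cite{BFSV}. Categories generated by an internal algebra were studied by
Batanin \cite{Bat}. We use Day convolution \cite{Day}, and our padding of
formulae with a monoid is akin to the normalization of duoidal categories by
bimodules of Garner and L\'opez Franco \cite{GLF}.

The paper is arranged as follows. Section~2 introduces the operads. Section~3
covers them by pieces indexed by ordered partitions, and computes the pieces
in the normal case. Tameness is defined in Section~4. Sections 5 and 6
construct slicings, and Section~7 shows that they form contractible
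categories. The Main Theorem is proved in Section~8, and its consequences for
loop spaces are drawn in Section~9. Section~10, which depends only on
Sections 2 and~3, is about the Boardman--Vogt tensor product.

\section{\large\bf Operads and intermutation}
Here we define our operads and list the homotopical facts that we use.

An \emph{operad} is always a symmetric operad in small categories on which
the symmetric groups act freely. We index its components $P(S)$ by finite
sets $S$ of \emph{letters}, and write $P(k)$ when $S$ has $k$ elements. A
\emph{$P$-category} is a category with a strict action of $P$. A \emph{lax
morphism} of $P$-categories is a functor $F$ with arrows
\[
F^p\!:p(FA_1,\ldots,FA_k)\str Fp(A_1,\ldots,A_k),
\]
natural in $p\in P(k)$ and in the $A_j$, and compatible with the identity
operation, substitution and permutations. It is \emph{strict} when these
arrows are identities. A \emph{transformation} of lax morphisms is a natural
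transformation commuting with them. An \emph{algebra} in a $P$-category is a
lax morphism into it from the trivial category, that is, an object $G$ with
compatible arrows $p(G,\ldots,G)\str G$.

Let $P^\kon$ be the operad such that the $P^\kon$-categories are the monoids
in the category of $P$-categories and lax morphisms. It is obtained by adding
to $P$ a strictly associative product $\kon$, a strict unit $\top$ for it,
and arrows
\[
\begin{array}{c}
c^p\!:p(A_1\kon B_1,\ldots,A_k\kon B_k)\str
p(A_1,\ldots,A_k)\kon p(B_1,\ldots,B_k),\\[.5ex]
p(\top,\ldots,\top)\str\top .
\end{array}
\]
The equations say that these arrows make $\kon$ and $\top$ lax morphisms, and
that the monoid laws hold as equations of lax morphisms. We also write $c^p$
for the lax structure of an iterated $\kon$. In a $P^\kon$-category the
algebras for $P$ form a monoidal category under $\kon$, and an algebra for
$P^\kon$ is a monoid in it. In particular, $\top$ is an algebra for $P^\kon$.

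Let $D_0$ have only the identity operation, and let $D_n=D_{n-1}^\kon$. The
$D_n$-categories are the strict $n$-monoidal categories (see \cite{AM},
Chapters 6 and~7, or \cite{CP}, for lists of equations). Here ``strict''
refers only to the associativity and unit isomorphisms of each product taken
by itself.

An operad $P$ is \emph{reduced} when $P(0)$ is the trivial category, whose
object we call $e$. In that case let $P^\flat$ be obtained from $P^\kon$ by
making the arrows $e\str\top$ and $e\str e\kon e$ identities. It is again
reduced. The operads of \cite{BFSV} are $M_1=D_1$ and $M_n=M_{n-1}^\flat$.

The objects of $P^\kon$ and $P^\flat$ are \emph{formulae}, built from letters
with $\kon$, $\top$ and the operations of $P$. They have unique normal forms,
obtained by merging adjacent nodes of the same kind and deleting identity
nodes (and, for $P^\flat$, absorbing constants). A permutation that fixes a
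normal form fixes the inputs of every node, starting from the root. So the
symmetric groups do act freely.

A functor is a \emph{weak equivalence} when it induces a homotopy equivalence
of classifying spaces, and likewise for a map of operads, arity by arity. A
natural transformation induces a homotopy. By Thomason's theorem \cite{T},
the Grothendieck construction of a covariant or contravariant diagram of
small categories is its homotopy colimit. In particular, the category of
elements $\El W$ of a set-valued functor $W$ is the homotopy colimit of $W$.
If $W$ is a multisimplicial set, this is equivalent to its geometric
realization. From \cite{BFSV} (Theorem 3.14) we take that $M_n$ is an
\emph{$E_n$-operad}: its classifying space is connected with the little
$n$-cubes operad by a chain of weak equivalences of operads.

\section{\large\bf Ordered partitions}
In this section we cover our categories by simpler pieces, and we determine
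these pieces in the normal case.

Let $S$ be a nonempty finite set of letters. For a formula $A$ let $x<_Ax'$
mean that $A$ has a subformula $B\kon B'$ with $x$ in $B$ and $x'$ in $B'$.
This is a strict partial order. Inspection of the generating arrows shows
that an arrow $A\str A'$ implies ${<_A}\subseteq{<_{A'}}$. We call any small
category whose objects carry strict partial orders on $S$ with this property
\emph{ordered over} $S$.

Let $\Pi(S)$ be the poset of ordered partitions $\pi=(S_1,\ldots,S_r)$ of $S$
into nonempty blocks, where $\pi\leq\pi'$ when $\pi'$ is obtained by
splitting blocks of $\pi$ into consecutive blocks. We say that $A$
\emph{respects} $\pi$ when $x<_Ax'$ implies that the block of $x$ strictly
precedes the block of $x'$. Let $\Pi_A$ be the poset of the partitions
respected by $A$, and let $\cC_\pi$ be the full subcategory of $\cC$ on the
objects that respect $\pi$.

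\prop{Covering Lemma}{Let $\cC$ be ordered over $S$. Then every $\Pi_A$ is
contractible, and $\cC$ is naturally weakly equivalent to the homotopy
colimit of the categories $\cC_\pi$ over $\Pi(S)$.}

\dkz The hyperplanes $t_x=t_{x'}$ divide $\mathbb{R}^S$ into faces, whose
poset is $\Pi(S)$. The faces in $\Pi_A$ make up the set defined by the
inequalities $t_x<t_{x'}$ for $x<_Ax'$. An open union of faces has the
homotopy type of the poset of these faces, and this union is nonempty and
convex.

Consider the full subcategory of $\cC\times\Pi(S)$ on the pairs $(A,\pi)$
such that $A$ respects $\pi$. It is the Grothendieck construction both of
$\pi\mapsto\cC_\pi$ and of the contravariant diagram $A\mapsto\Pi_A$. By the
second description, its projection to $\cC$ is a weak equivalence. \qed

For $O$ being $P^\kon$ or $P^\flat$ we have the functor
\[
j_\pi\!:P(S_1)\times\cdots\times P(S_r)\str O(S)_\pi,\qquad
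(y_1,\ldots,y_r)\mapsto y_1\kon\cdots\kon y_r .
\]

\prop{Normal Partition Lemma}{If $P$ is reduced and $O=P^\flat$, then $j_\pi$
is a weak equivalence.}

\dkz We show first that for $r=1$ it is an isomorphism. If $<_A$ is empty,
then every $\kon$ in $A$ has $\top$ on one side, and an instance of $c^p$
inside an arrow with target $A$ is an identity. So $j_\pi$ is onto on objects
and arrows. To obtain a left inverse, add to the free $P$-category on $S$ a
new terminal object $\infty$, which absorbs all operations. Let $e$ be the
unit of $\kon$, and let $A\kon B=\infty$ when neither $A$ nor $B$ is $e$. Let
$c^p$ be the identity when all the $A_j$ or all the $B_j$ are $e$, and the
unique arrow into $\infty$ otherwise. This is a $P^\flat$-category, and
evaluation in it is the left inverse.

For general $r$ let $A|S_i$ be the result of putting $\top$ for the letters
outside $S_i$. By the case $r=1$, the functor $A\mapsto(A|S_1,\ldots,A|S_r)$
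is a left inverse of $j_\pi$. It remains to define natural arrows
$\eta_A\!:A\str A|S_1\kon\cdots\kon A|S_r$. They are identities for letters
and $\top$, and
\[
\eta_{p(A_1,\ldots,A_k)}=c^p\circ p(\eta_{A_1},\ldots,\eta_{A_k}),\qquad
\eta_{A\kon B}=\eta_A\kon\eta_B .
\]
The last clause makes sense because, for some $i$, we have $A|S_l=\top$ for
$l>i$ and $B|S_l=\top$ for $l\leq i$. The clauses respect the equations
between formulae, because the $r$-fold $\kon$ is a lax morphism.

Naturality for the arrows of $P$, and its preservation by the operations,
follow from the naturality of $c^p$. For an arrow $c^p$ whose target respects
$\pi$, one $i$ serves for all the pairs $A_j\kon B_j$. Naturality then holds
because the $r$-fold $c^p$ is the binary one followed by the product of the
$i$-fold and the $(r-i)$-fold ones. \qed

Without normality the clause for $\eta_{A\kon B}$ breaks down, since $A|S_l$
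may be any formula without letters. Sections 4--8 are needed to obtain the
same conclusion for $D_n$.

\section{\large\bf Tame operads}
We now isolate the property that will be carried through the induction.

Let $K_P$ be the $P$-category freely generated by all the letters and by one
algebra $G$. Arrows preserve the multiset of letters. Let $K_P(S)$ be the
part in which every letter of $S$ occurs once and no other letter occurs.

\prop{Extension Lemma}{Let $E,F\!:K_P\str\cC$ be a strict and a lax morphism
respectively. Any arrows $Ex\str Fx$, for the letters $x$, and any morphism
of algebras $EG\str FG$ extend uniquely to a transformation $E\str F$.}

\dkz The pairs $(y,\,a\!:Ey\str Fy)$ form a $P$-category, in which $p$ sends
arrows $a_j$ to $F^p\circ p(a_1,\ldots,a_k)$. Transformations are the strict
sections of its projection to $K_P$, and $K_P$ is free. \qed

\prop{Terminal Object Lemma}{The object $G$ is terminal in $K_P(\emptyset)$,
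and $\top$ is terminal in $P^\kon(0)$. If $P(0)$ has a terminal object $e$,
then substitution of $e$ for $G$ is a retraction $\rho\!:K_P(S)\str P(S)$,
and there are natural arrows $\rho A\str A$ in $K_P(S)$.}

\dkz The slice of a $P$-category over an algebra is a $P$-category with a
strict projection. By freeness, the projection $K_P(\emptyset)/G\str
K_P(\emptyset)$ has a section sending $G$ to $1_G$. This is a cocone on the
identity functor whose component at the vertex is the identity, so the vertex
is terminal. The same argument applies to $\top$ in the initial
$P^\kon$-category $P^\kon(0)$. Finally, a terminal $e$ is an algebra, and the
structure arrow $e\str G$ is a morphism of algebras. We apply the Extension
Lemma to it. \qed

A set-valued functor $W$ is \emph{simple} when every connected component of
$\El W$ is contractible. This means that the map from its homotopy colimit to
its colimit is a weak equivalence. For nonempty $S$, an object $u$ of
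$P(S\sqcup\{1,\ldots,m\})$ gives by substitution a functor
\[
u\!:K_P(\emptyset)^m\str K_P(S).
\]
For $H\!:K_P(\emptyset)^m\str\Set$ we write $u_!H$ for the left Kan
extension, so that
\[
(u_!H)(A)=\int^z H(z)\times K_P(u(z),A).
\]
We say that $P$ is \emph{tame} when $u_!H$ is simple for all such $u$ and
$H$. The operad $D_0$ is tame, since there $S$ is a singleton, $m=0$, and
$K_{D_0}(S)$ is trivial.

\prop{Product Lemma}{Let $P$ be tame, and let $u_1,\ldots,u_r$ be functors as
above. Then $(u_1\times\cdots\times u_r)_!H$ is simple for every set-valued
functor $H$ on the product of their domains.}

\dkz As a functor of the first variable alone it is a left Kan extension
along $u_1$. So its homotopy colimit over that variable is its colimit. That
colimit is $(u_2\times\cdots\times u_r)_!\colim_{z_1}H$, and we proceed by
induction. \qed

\section{\large\bf Frames}
Frames are the patterns along which formulae will be cut. From here to the
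end of Section~7 we fix $P$ and put
\[
K=K_{P^\kon},\qquad L=K_P .
\]
We keep the name $G$ for the generating algebra of $K$, and call that of $L$
by the name $U$.

A \emph{frame} is a finite word made of dots and of brackets that are matched
and not nested, such as $\bullet\,[\,\bullet\bullet\,]\,[\;]\,\bullet$. The
dots are its \emph{cells}, and the pairs of matching brackets are its
\emph{slabs}. The stretches before, between and after the slabs are its
\emph{gaps}. For cells or slabs $a$ and $b$, let $a\preceq b$ mean that $a$
lies wholly to the left of $b$, or that $a$ and $b$ are the same cell. A slab
is not related to itself or to the cells inside it.

An arrow of frames $f\!:\sigma\str\sigma'$ is a function that sends cells to
cells and slabs to slabs and preserves $\preceq$. So $f$ is monotone on cells
and injective on slabs, and it may move a cell out of a slab. The slabs
outside its image are \emph{new}. Frames make a strict monoidal category
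$\Fr$ under concatenation.

A \emph{labelling} $y$ of $\sigma$ assigns an object of $L$ to every slab.
Labellings make a $P$-category $L^\sigma$, which is a power of $L$. Let
$f_*\!:L^\sigma\str L^{\sigma'}$ carry labels along $f$ and give the label
$U$ to the new slabs. This is a lax morphism, whose structure arrow
\[
\lambda_f\!:p(f_*y^1,\ldots,f_*y^k)\str f_*p(y^1,\ldots,y^k)
\]
is $p(U,\ldots,U)\str U$ at the new slabs and the identity elsewhere. Let
$\Fr(L)$ be the category of pairs $(\sigma,y)$, where an arrow to
$(\sigma',y')$ consists of $f\!:\sigma\str\sigma'$ and an arrow
$f_*y\str y'$. When the latter is an identity we write just $f$. This
category too is strict monoidal under concatenation.

Let $G^b$ be the $\kon$-product of $b$ copies of $G$, with $G^0=\top$. It is
an algebra for $P$. Let $E_b\!:L\str K$ be the strict morphism of
$P$-categories that fixes the letters and sends $U$ to $G^b$. We obtain the
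object $\ev(\sigma,y)$ of $K$ by reading $\sigma$ as a $\kon$-product, in
which a cell in a gap stands for $G$, and a slab with $b$ cells and label $v$
stands for $E_bv$. So we have lax morphisms $\ev_\sigma\!:L^\sigma\str K$,
with $\ev_{\sigma\sigma'}=\ev_\sigma\kon\ev_{\sigma'}$.

\prop{Evaluation Lemma}{There are transformations of lax morphisms
$\ev_f\!:\ev_\sigma\str\ev_{\sigma'}f_*$ that make $\ev$ a strict monoidal
functor from $\Fr(L)$ to $K$. On frames without slabs they are given by the
monoid structure of $G$.}

\dkz A monotone map $\varphi\!:b\str b'$ of finite ordinals gives a morphism
of algebras $G^\varphi\!:G^b\str G^{b'}$. The Extension Lemma yields
transformations
\[
E_\varphi\!:E_b\str E_{b'},\qquad
\varepsilon\!:E_{a+b+c}\str G^a\kon E_b\kon G^c .
\]
The first is the identity at letters and $G^\varphi$ at $U$. The second is
the identity at $U$, and at letters it is made of the units $\top\str G^a$
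and $\top\str G^c$. By the uniqueness in that lemma, $E_\varphi$ is
functorial in $\varphi$, the transformation $\varepsilon$ is an identity when
$a=c=0$, two successive $\varepsilon$'s compose to an $\varepsilon$, and
\begin{equation}\label{eps}
(G^\alpha\kon E_\varphi\kon G^\psi)\circ\varepsilon=
\varepsilon\circ E_{\alpha+\varphi+\psi}.
\end{equation}

Suppose that $f$ has no new slabs. We define $\ev_f$ in two stages. First, at
every slab we use $\varepsilon$ to push out the initial and the final segment
of cells that $f$ moves out of that slab. Now $f$ amounts to a monotone map
$\varphi$ in every gap and in every slab. In the second stage we apply
$G^\varphi$ in the gaps and $E_\varphi$ in the slabs. For two such arrows $f$
and $f'$, equation (\ref{eps}) permutes the second stage of $f$ with the
first stage of $f'$, and stages of the same kind then merge. So composition
is preserved.

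In general, let $\sigma''$ be $\sigma'$ with the brackets of the new slabs
erased. Since $E_bU=G^b$ as algebras, $\ev_{\sigma'}f_*=\ev_{\sigma''}$, and
we take the transformation already defined for $\sigma\str\sigma''$. At the
label $U$, the arrow $\varepsilon$ is an identity and $E_\varphi$ is
$G^\varphi$. So a component of $\ev_{f'}$ does not change when we erase the
brackets of a slab labelled $U$ and those of its image. This reduces
preservation of composition to the previous case. Identities and
concatenation are preserved by construction. \qed

\section{\large\bf Slicings}
We now assign to every object $A$ of $K$ a functor $T_A\!:\Fr(L)\str\Set$,
whose elements are the \emph{slicings} of $A$. In the rectangular notation of
\cite{DP} (Section~8), where $\kon$ is a vertical cut, a slicing may be
pictured as a row of vertical strips laid over $A$. The label of a strip
records what it meets, and the occurrences of $G$ are put into cells. The
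definitions do not depend on this picture.

We need three operations on functors $\Fr(L)\str\Set$. The image of an
element $\tau$ under an arrow $l$ is written $l\tau$.

The functor $T\kon T'$ is the Day convolution. It is generated by elements
$\tau\cdot\tau'$ over the concatenation $\ell\ell'$, for $\tau\in T(\ell)$
and $\tau'\in T'(\ell')$, subject to naturality in $\ell$ and $\ell'$.

The functor $\top$ is represented by the empty frame. We call its generator
$1$.

For an object $p$ of $P(k)$, the functor $p(T_1,\ldots,T_k)$ is defined over
each frame $\sigma$ as the left Kan extension of $\prod_jT_j(\sigma,y^j)$
along $p\!:(L^\sigma)^k\str L^\sigma$. So it is generated by elements
$p(\tau_1,\ldots,\tau_k)$ over $(\sigma,p(y^1,\ldots,y^k))$, subject to
naturality in the labellings $y^j$. Arrows of frames act by
\begin{equation}\label{trans}
f\,p(\tau_1,\ldots,\tau_k)=\lambda_f\,p(f\tau_1,\ldots,f\tau_k).
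\end{equation}
This is well defined and functorial, because $\lambda_f$ is natural and
$\lambda_{f'f}=f'_*\lambda_f\circ\lambda_{f'}$.

Let $Z$ be the \emph{opposite} of the category of these functors.

\prop{Convolution Lemma}{With these operations $Z$ is a $P^\kon$-category, up
to coherent isomorphisms.}

\dkz We give the structure arrows as maps of functors, and so in the opposite
direction. An arrow $\alpha\!:p\str p'$ of $P$, the arrow $c^p$, and the
arrow $p(\top,\ldots,\top)\str\top$ are respectively
\begin{align*}
p'(\tau_1,\ldots,\tau_k)&\mapsto\alpha\,p(\tau_1,\ldots,\tau_k),\\
p(\tau_1,\ldots,\tau_k)\cdot p(\tau_1',\ldots,\tau_k')&\mapsto
p(\tau_1\cdot\tau_1',\ldots,\tau_k\cdot\tau_k'),\\
1&\mapsto p(1,\ldots,1).
\end{align*}
The first respects (\ref{trans}) because $p(U,\ldots,U)\str U$ is natural in
$p$. The second does because $\lambda$ of a concatenation is the
concatenation of the $\lambda$'s. Naturality in labellings is clear.

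Left Kan extensions compose, and products of sets preserve colimits in each
variable. So the laws of a $P$-action and the monoid laws hold up to the
isomorphisms that regroup generators. Each of these two families of
isomorphisms is coherent. The remaining equations compare two maps whose
source is a $\kon$-product of iterated $P$-operations. Such a source is
generated by products of iterated generators, and on these the two maps
perform the same regrouping. For example, both sides of the associativity law
for $c^p$ send
\[
p(\vec\tau)\cdot p(\vec\tau\,')\cdot p(\vec\tau\,'')\quad\mbox{to}\quad
p(\tau_1\cdot\tau_1'\cdot\tau_1'',\ldots,\tau_k\cdot\tau_k'\cdot\tau_k''),
\]
and both sides of the naturality law in $\alpha$ send $p'(\vec\tau)\cdot
p'(\vec\tau\,')$ to $\alpha\,p(\tau_1\cdot\tau_1',\ldots,\tau_k\cdot\tau_k')$.
\qed

The two families of regrouping isomorphisms are also jointly coherent. In the
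reduction of a formula to normal form, a step of one kind and a step of the
other kind involve different nodes, and commute by naturality. So we may
strictify, as in \cite{DP04} (Chapter~3), and we treat these isomorphisms as
identities.

For a letter $x$, let $T_x$ be represented by the frame $[\;]$ labelled $x$,
with generator $\xi_x$. Let $T_G$ be represented by the frame $\bullet$, with
generator $\gamma$. Then $T_G$ is an algebra for $P^\kon$ in $Z$. Its
structure maps send $\gamma$ to $p(\gamma,\ldots,\gamma)$, to the image of
$\gamma\cdot\gamma$ under $\bullet\bullet\str\bullet$, and to the image of
$1$ under the arrow from the empty frame to $\bullet$. The equations hold at
$\gamma$, because $\bullet$ is a monoid in $\Fr$ and $\lambda_f$ is trivial
for frames without slabs. By the freeness of $K$ we obtain a morphism of
$P^\kon$-categories $A\mapsto T_A$ from $K$ to $Z$. For $a\!:A\str A'$ we
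write $a^*\!:T_{A'}\str T_A$.

\prop{Realization Lemma}{There are maps $\theta\!:T_A(\ell)\str
K(A,\ev\,\ell)$, natural in $A\in K$ and in $\ell\in\Fr(L)$.}

\dkz Consider the triples $(A,T,\theta)$ with $A$ in $K$, $T$ in $Z$ and
$\theta\!:T\str K(A,\ev\,-)$ natural. An arrow to $(A',T',\theta')$ is a pair
of $a\!:A\str A'$ and $t\!:T'\str T$ such that
$\theta(t\tau')=\theta'(\tau')\circ a$. We lift the operations to triples by
\[
\theta 1=1_\top,\qquad
\theta(\tau\cdot\tau')=\theta\tau\kon\theta\tau',\qquad
\theta p(\vec\tau)=\ev_\sigma^p\circ p(\theta\tau_1,\ldots,\theta\tau_k).
\]
The second clause is well defined because $\ev$ is strict monoidal. The third
is natural in labellings because $\ev_\sigma^p$ is, and it respects
(\ref{trans}) because $\ev_f$ is a transformation of lax morphisms.

The pairs of structure arrows of $K$ and $Z$ are arrows of triples. For
$\alpha$ this is the naturality of $\ev_\sigma^p$ in $p$. For $c^p$ it
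follows from the naturality of $c^p$ and the equation
$\ev_{\sigma\sigma'}^p=(\ev_\sigma^p\kon\ev_{\sigma'}^p)\circ c^p$. The arrow
$p(\top,\ldots,\top)\str\top$ of $K$ is itself $\ev_\sigma^p$ for the empty
frame $\sigma$. The projection to $K\times Z$ is faithful, so the triples
form a $P^\kon$-category.

Let $\theta\xi_x=1_x$ and $\theta\gamma=1_G$. The triple $(G,T_G,\theta)$ is
an algebra, since $\ev_\bullet$ is the algebra $G$ and by the last sentence
of the Evaluation Lemma. So, by freeness, the morphism $A\mapsto(A,T_A)$
lifts to triples. \qed

\section{\large\bf Contractibility of slicings}
In this section we compute the homotopy colimit of slicings, first over
labellings and then over frames.

Fix $\pi=(S_1,\ldots,S_r)$. Let $\Fr_r$ be the full subcategory of frames
with $r$ slabs and exactly one cell in every gap:
\[
\bullet\,[\,\cdots]\,\bullet\,[\,\cdots]\,\bullet\;\cdots\;\bullet\,
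[\,\cdots]\,\bullet .
\]
Call the cells in the gaps $g_0,\ldots,g_r$. An arrow of $\Fr_r$ is a
monotone map of cells that preserves each $g_i$. By the duality between
ordinals and intervals, $\Fr_r$ is isomorphic to $(\Delta^{op})^r$. We have
the full subcategory
\[
\cL=\Fr_r\times L(S_1)\times\cdots\times L(S_r)
\]
of $\Fr(L)$, which $\ev$ sends into $K(S)_\pi$.

Fix also an object $u$ of $P^\kon(S\sqcup\{1,\ldots,m\})$ whose order on $S$
respects $\pi$, and a functor $H\!:K(\emptyset)^m\str\Set$. We put
\[
T_{u,H}(\ell)=\int^zH(z)\times T_{u(z)}(\ell).
\]

We will change the category of labels twice. To define $\Fr(L)$ and the three
operations of Section~6, we used only a functor $p\!:L^k\str L$ for every
object $p$ of $P(k)$, the object $U$, and the arrows $p(U,\ldots,U)\str U$.
No equations between these data were needed. Let $V\!:L'\str L''$ be a
functor that strictly preserves such data. It commutes with the functors
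$f_*$, so the left Kan extension $V_!$ along $\Fr(L')\str\Fr(L'')$ is
computed over each frame separately. It commutes with concatenation, with $p$
and with $\lambda_f$, and left Kan extensions compose. Hence \emph{$V_!$
commutes with the three operations}, up to natural isomorphisms that send
generators to generators. It also preserves representable functors and
colimits.

\prop{Skeleton Lemma}{If $P$ is tame, then for every $\sigma$ in $\Fr_r$ the
functor $T_{u,H}(\sigma,-)$ on $L(S_1)\times\cdots\times L(S_r)$ is simple.}

\dkz We define \emph{skeletons} inductively as formal terms. A letter is a
skeleton. The term $p(v_1,\ldots,v_k)$ is a skeleton when every $v_j$ is a
skeleton or a blank, and at least one is a skeleton. Let $L'$ be the disjoint
union of $L(\emptyset)$ and of one copy of $L(\emptyset)^b$ for every
skeleton, where $b$ is its number of blanks. We read an object of this copy
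as the skeleton with its blanks filled. Let $p$ act on $L'$ as in $L$ when
all its arguments are in $L(\emptyset)$, and by forming a new skeleton
otherwise. Evaluation of filled skeletons is a functor $V\!:L'\str L$ as
above.

The functor $T_x$ is $V_!T'_x$ for a representable $T'_x$. For $z_j$ in
$K(\emptyset)$, the functor $T_{z_j}$ is empty outside $\Fr(L(\emptyset))$,
by the Realization Lemma. This category is a union of components of both
$\Fr(L')$ and $\Fr(L)$. So $T_{z_j}=V_!T'_{z_j}$, naturally in $z_j$, where
$T'_{z_j}$ is the same functor regarded as defined on $\Fr(L')$. On choosing
a formula for $u$, we obtain
\[
T_{u(z)}=u(T_x;T_{z_1},\ldots,T_{z_m})\cong
V_!\,u(T'_x;T'_{z_1},\ldots,T'_{z_m}),
\]
naturally in $z$. Hence $T_{u,H}\cong V_!T'$ for some $T'$.

Over $\sigma$ this says that our functor is a sum of left Kan extensions
along functors $v_1\times\cdots\times v_r$, where $v_i$ is a skeleton with
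the letters $S_i$. Each summand is simple by the Product Lemma. \qed

Let $X_{u,H}(\sigma)$ and $X_A(\sigma)$ be the colimits of
$T_{u,H}(\sigma,-)$ and $T_A(\sigma,-)$ over $L(S_1)\times\cdots\times
L(S_r)$. As functors on $\Fr_r$ they are multisimplicial sets.

\prop{Convexity Lemma}{The geometric realization of $X_{u,H}$ has the
discrete set $\colim H$ as a deformation retract.}

\dkz Take for $V$ the functor from $L$ to the trivial category, so that
$(V_!T_A)(\sigma)$ is the colimit of $T_A(\sigma,-)$ over all labellings.
Extend the order $<_A$ to the occurrences of $G$ in $A$. We claim that
$(V_!T_A)(\sigma)$ is the set of functions $h$ that send the occurrences of
letters in $A$ to slabs of $\sigma$, and those of $G$ to cells, so that
$a<_Ab$ implies $ha\preceq hb$.

This is clear for letters, $G$ and $\top$, and the operation $p$ has become
the cartesian product. Let $h$ be such a function for $A'\kon A''$, and let
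$\sigma'$ and $\sigma''$ be the subframes formed by the images of its two
restrictions $h'$ and $h''$. The inclusions give an arrow
$\sigma'\sigma''\str\sigma$, which sends $h'\cdot h''$ to $h$. Any other
representative of $h$ in the convolution is equal to this one: first restrict
its two frames to the images of its two factors, and then map these onto
$\sigma'$ and $\sigma''$. This proves the claim.

By the same induction, an element corresponding to $h$ lies over labellings
in which $x$ occurs in the label of the slab $hx$. For $A$ in $K(S)_\pi$ and
an occurrence $a$ of $G$ in it, let $\mathrm{lo}(a)$ be the greatest $i$ such
that $x<_Aa$ for some $x\in S_i$, or $0$ if there is none. Let
$\mathrm{hi}(a)$ be the least $i-1$ such that $a<_Ax$ for some $x\in S_i$, or
$r$ if there is none. Then $X_A(\sigma)$ is the set of monotone functions $h$
from the occurrences of $G$ to the cells of $\sigma$ such that
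$g_{\mathrm{lo}(a)}\preceq ha\preceq g_{\mathrm{hi}(a)}$.

The multisimplicial set of cells is a path of $r$ edges. Its realization is
$[0,r]$, with $g_i$ going to $i$, and the relation $\preceq$ on cells is
realized as $\leq$. Realization preserves finite limits. So $|X_A|$ is the
convex set of monotone real functions $h$ on the occurrences of $G$ such that
$\mathrm{lo}\leq h\leq\mathrm{hi}$. It contains the function $\mathrm{lo}$,
because $<_A$ is transitive and $A$ respects $\pi$.

By the formulae of Section~6, the arrows of $P^\kon$ leave the functions $h$
unchanged, and the structure arrows of $G$ act by precomposition with the map
that merges occurrences. So an arrow $z\str z'$ of $K(\emptyset)^m$ induces
on realizations the map $|X_{u(z')}|\str|X_{u(z)}|$ of precomposition with a
function that sends the occurrences in $z_j$ to occurrences in $z'_j$. This
map is linear. It preserves $\mathrm{lo}$, whose value on an occurrence in
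$z_j$ depends only on $u$ and $j$. Hence the straight-line contractions onto
$\mathrm{lo}$ are natural in $z$. Realization and product with an interval
preserve colimits, so these contractions give a deformation retraction of
\[
|X_{u,H}|=\int^zH(z)\times|X_{u(z)}|
\]
onto $\colim H$. \qed

\prop{Slicing Corollary}{Let $P$ be tame. If $\colim H$ is a singleton, then
$\El(T_{u,H}|\cL)$ is contractible. In particular, $\El(T_A|\cL)$ is
contractible for every $A$ in $K(S)_\pi$.}

\dkz By the Skeleton Lemma the homotopy colimit over labellings is $X_{u,H}$,
and the Convexity Lemma gives the homotopy colimit of that over $\Fr_r$. For
the last assertion write $A$ as $u(G,\ldots,G)$, and let $H$ be represented
by $(G,\ldots,G)$. \qed

\section{\large\bf The operad of $n$-monoidal categories}
We use the Slicing Corollary twice, once to propagate tameness and once to
compute the pieces of $P^\kon$.

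\prop{Tameness Theorem}{If $P$ is tame, then $P^\kon$ is tame. Hence every
$D_n$ is tame.}

\dkz Let $W=u_!H$ be a functor on $K(S)$ as in the definition of tameness.
Since $u_!$ preserves sums, we may suppose that $\colim H$ is a singleton,
and we have to show that $\El W$ is contractible. This category is ordered
over $S$, and $(\El W)_\pi$ is nonempty exactly when $u$ respects $\pi$. By
the Covering Lemma, these partitions form a contractible poset, and it is
enough to show that $(\El W)_\pi$ is contractible for each of them.

Let $\cE$ be the category of quadruples $(A,w,\ell,\tau)$, with $(A,w)$ in
$(\El W)_\pi$, with $\ell$ in $\cL$ and $\tau\in T_A(\ell)$. An arrow to
$(A',w',\ell',\tau')$ is a pair of $a\!:A\str A'$ and $l\!:\ell\str\ell'$
such that $aw=w'$ and $l\tau=a^*\tau'$. This is the Grothendieck construction
of the contravariant diagram $(A,w)\mapsto\El(T_A|\cL)$. By the Slicing
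Corollary, its projection $q$ to $(\El W)_\pi$ is a weak equivalence.

An element $w$ is a class $[h,b]$, with $h\in H(z)$ and $b\!:u(z)\str A$. We
have functors
\[
\cE\str\El(T_{u,H}|\cL)\str(\El W)_\pi .
\]
The first sends $(A,[h,b],\ell,\tau)$ to $(\ell,[h,b^*\tau])$, and the second
sends $(\ell,[h,\tau])$ to $(\ev\,\ell,[h,\theta\tau])$. By the Realization
Lemma, the arrows $\theta\tau\!:A\str\ev\,\ell$ form a natural transformation
from $q$ to their composite. The category in the middle is contractible by
the Slicing Corollary. So the weak equivalence $q$ is homotopic to a constant
map, and $(\El W)_\pi$ is contractible. \qed

\prop{Partition Lemma}{If $P$ is tame, $P(0)$ has a terminal object, and
$O=P^\kon$, then $j_\pi$ is a weak equivalence.}

\dkz Let now $\cE$ be the category of triples $(A,\ell,\tau)$, defined as
above but without $w$, and let $q\!:\cE\str K(S)_\pi$ and $q'\!:\cE\str\cL$
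be its projections. As before, $q$ is a weak equivalence, and it is homotopic
to $\ev\circ q'$. So $q'$ has a left homotopy inverse.

Let $\sigma_0$ be the frame in $\Fr_r$ whose slabs contain no cells. An
object $y_i$ of $P(S_i)$, applied to the generators $\xi_x$, gives a slicing
of $y_i$ over the frame $[\;]$ labelled $y_i$. Let $\tau_y$ be the image of
the product of these $r$ slicings under $[\;]\cdots[\;]\str\sigma_0$. By the
first formula in the proof of the Convolution Lemma,
\[
s(y)=(j_\pi y,\,(\sigma_0,y),\,\tau_y)
\]
defines a functor $s$ from $\prod_iP(S_i)$ to $\cE$. The composite $q's$ is a
weak equivalence, because $\Fr_r$ is contractible and the inclusions
$P(S_i)\str L(S_i)$ are weak equivalences by the Terminal Object Lemma. So
$q'$ has a right homotopy inverse too. It follows that $q'$, $s$ and $qs$ are
weak equivalences.

The functor $qs$ is $j_\pi$ followed by the inclusion $P^\kon(S)_\pi\str
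K(S)_\pi$. This inclusion is a weak equivalence by the Terminal Object Lemma
applied to $P^\kon$, since substitution of $\top$ for $G$ does not change the
order of letters. \qed

We have now all that is needed for the result announced in the introduction.

\prop{Main Theorem}{For every $n\geq 1$ the map $D_n\str M_n$ is a weak
equivalence. Hence $D_n$ is an $E_n$-operad.}

\dkz For $n=1$ the map is the identity. Let $n\geq 2$. In arity $0$ both
categories have terminal objects. For nonempty $S$ the map preserves the
orders $<_A$, and for every $\pi$ we have a commutative square
\[
\begin{array}{ccc}
\prod_iD_{n-1}(S_i)&\stackrel{j_\pi}{\longrightarrow}&D_n(S)_\pi\\[.5ex]
\downarrow&&\downarrow\\
\prod_iM_{n-1}(S_i)&\stackrel{j_\pi}{\longrightarrow}&M_n(S)_\pi .
\end{array}
\]
The operad $D_{n-1}$ is tame and $D_{n-1}(0)$ has a terminal object, so the
top arrow is a weak equivalence by the Partition Lemma. The bottom arrow is
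one by the Normal Partition Lemma, and the left arrow by the induction
hypothesis. So the right arrow is a weak equivalence for every $\pi$, and the
Covering Lemma concludes the proof. \qed

\section{\large\bf $n$-Monoidal categories and $n$-fold loop spaces}
We draw here three consequences, the last of which concerns the categories of
\cite{DP}. We write $B$ for classifying space and $C_n$ for the little
$n$-cubes operad.

\prop{Corollary 1}{The classifying space of the free strict $n$-monoidal
category on a small category $\cC$ is homotopy equivalent to
\[
\coprod_{k\geq 0}C_n(k)\times_{\Sigma_k}(B\cC)^k ,
\]
and its group completion is $\Omega^n\Sigma^n(B\cC_+)$.}

\dkz The free category is $\coprod_kD_n(k)\times_{\Sigma_k}\cC^k$, and $B$
commutes with products and with quotients by free actions. So the Main
Theorem identifies its classifying space with the free $E_n$-space on $B\cC$.
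The group completion of that space is $\Omega^n\Sigma^n(B\cC_+)$, by
\cite{May} and \cite{Seg}. \qed

For example, the free duoidal category on one object has the homotopy type of
the disjoint union of the classifying spaces of the braid groups.

Fiedorowicz, Stelzer and Vogt \cite{FSV} proved that, for every operad $O$ in
our sense, $B$ induces an equivalence between $O$-categories with strict
morphisms and $BO$-spaces, after the weak equivalences are inverted on both
sides. We apply this to $D_n$ and to $M_n$.

\prop{Corollary 2}{After the weak equivalences are inverted, the category of
small strict $n$-monoidal categories and strict morphisms is equivalent to
that of $C_n$-spaces, and the inclusion of the normal $n$-monoidal categories
is an equivalence. In particular, every small strict $n$-monoidal category is
connected with a normal one by a chain of strict morphisms that are weak
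equivalences.}

So the notion of \cite{AM} corresponds to $n$-fold loop spaces exactly as
precisely as that of \cite{BFSV}. For $n=2$ the notion of \cite{DP} lies
between the two. The operad $I$ of its \emph{strict bimonoidal intermuting}
categories has the same objects as $D_2$. It is obtained by inverting the
first two arrows of (\ref{units}) and imposing the equations listed in
\cite{DP} (Section~12).

\prop{Corollary 3}{The map $D_2\str I$ is a weak equivalence, so $I$ is an
$E_2$-operad.}

\dkz Take $P=D_1$. Every component of $L(S_i)$ has a terminal object, of the
form $U\vee x_1\vee U\vee\cdots\vee x_k\vee U$. For $A$ in $D_2(S)_\pi$, the
set $X_A(\sigma_0)$ is a singleton, since $G$ does not occur in $A$. So $A$
has exactly one slicing over $\sigma_0$ whose labels are terminal in their
components. We realize it by $\theta$ and put $\top$ for $G$. This gives a
cocone on the identity functor of each component of $D_2(S)_\pi$.

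A cocone remains one when arrows are inverted or identified, and $I(S)_\pi$
has the same components as $D_2(S)_\pi$. So the components are contractible
on both sides, and the Covering Lemma applies. In arity $0$ we use the cocone
with vertex $\top$. \qed

We do not treat the analogous intermediate operads for $n>2$.

\section{\large\bf Intermutation and the Boardman--Vogt tensor product}
In this last section we identify $P^\flat$ for an arbitrary reduced operad
$P$. We use the language of $\infty$-categories. Let $\cP$ be the
$\infty$-operad presented by $BP$. The derived Boardman--Vogt tensor product
$\cP\otimes E_1$ has as algebras in spaces the associative monoids in
$\cP$-algebras \cite{Lur}. These are the simplicial $\cP$-algebras that
satisfy the Segal condition and have a contractible space of vertices. We
rely on two results.

First, an $\infty$-operad is determined by its monad on spaces, or
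equivalently by its Lawvere theory \cite{H}.

Second, let $\mathbb{L}$ be the reflection of simplicial spaces into Segal
spaces. It preserves finite products \cite{R} and the space of vertices. A
\emph{necklace} is a simplicial set made of simplices
$\Delta^{n_1},\ldots,\Delta^{n_k}$, its \emph{beads}, joined end to end. Maps
of necklaces preserve the first and the last vertex \cite{DS}. Barkan and
Steinebrunner \cite{BS} show that $(\mathbb{L}Y)_1$ is naturally the homotopy
colimit, over necklaces $N$, of the spaces of maps $N\str Y$. The space of
arrows between two given vertices is obtained by prescribing the images of
the ends of $N$.

\prop{Additivity Theorem}{For every reduced operad $P$, the operad $P^\flat$
presents $\cP\otimes E_1$.}

\dkz For a $P^\flat$-category $\cC$, let $R_k\cC$ be the category of families
$(A_{ij})_{0\leq i\leq j\leq k}$, with $A_{ii}=\top$ and with coassociative
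arrows $A_{il}\str A_{ij}\kon A_{jl}$ that are identities when $j=i$ or
$j=l$. The operad $P$ acts entrywise, with the help of $c^p$, and $R\cC$ is a
simplicial $P$-category. The category $R_0\cC$ is trivial, $R_1\cC=\cC$, and
the Segal functor $R_k\cC\str\cC^k$ has a right adjoint given by
$\kon$-products. So $BR\cC$ is a monoid in $\cP$-algebras with underlying
space $B\cC$. This construction is 2-functorial in $\cC$.

Let $F$ be the free $P^\flat$-category on a finite set $J$. It is enough to
show that $BRF$ is the free monoid in $\cP$-algebras on $J$. Indeed, the
space of maps from the free object on $J'$ to that on $J$ is then $(BF)^{J'}$
on both sides, and $BR$ is an equivalence of Lawvere theories.

Let $Y$ be the simplicial $P$-category generated, in each degree, by a wedge
of $J$ simplicial circles with base point $e$. So $Y_k$ is free on
$J\times\{1,\ldots,k\}$. The symmetric groups act freely on $P$, so $BY$ is
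free on $J$ edges among the simplicial $\cP$-algebras with contractible space
of vertices. Since $\mathbb{L}$ preserves finite products, $\mathbb{L}BY$ is
the free monoid that we want. The generators give a map $Y\str RF$, and we
have to show that it induces an equivalence $(\mathbb{L}BY)_1\str BF$.

Write $\int Y$ for the Grothendieck construction of $N\mapsto
Y_{n_1}\times\cdots\times Y_{n_k}$ on the opposite of the category of
necklaces. It presents $(\mathbb{L}BY)_1$. There is a functor $\int RF\str F$
that takes the $\kon$-product of the longest entries of the beads. It is the
identity on the fibre over $\Delta^1$, and hence a weak equivalence, because
$BRF$ is a Segal space. So we have to show that the composite $\int Y\str F$
is a weak equivalence. Both sides are sums of quotients, by free actions of
symmetric groups, of parts in which every letter of a set $S$ occurs once. It
suffices to treat the functor $\mathcal{N}\str P^\flat(S)$ between these
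parts. For empty $S$ both are contractible, so let $S$ be nonempty.

An object of $\mathcal{N}$ consists of a necklace $N$, a function $a$ from
$S$ to the edges between consecutive vertices of $N$, and for every bead an
operation of $P$ on the letters that $a$ sends into it. Let $\mathcal{I}$ be
the category of the pairs $(N,a)$. The beads that contain letters give a
functor $\mathcal{I}\str\Pi(S)$. Let $\mathcal{M}$ be the Grothendieck
construction of $\pi\mapsto\prod_iP(S_i)$, where refinement acts by
substituting $e$ for letters. Then $\mathcal{N}$ is the pullback of
$\mathcal{M}$ to $\mathcal{I}$, and our functor factors as
\[
\mathcal{N}\str\mathcal{M}\str P^\flat(S),
\]
with the second functor given by the functors $j_\pi$ and the arrows $\eta$
of Section~3.

The preimage of $P^\flat(S)_\pi$ in $\mathcal{M}$ is the part over the
partitions $\pi'\leq\pi$, which retracts by deformation onto the fibre over
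$\pi$. So the second functor is a weak equivalence, by the Normal Partition
Lemma and the Covering Lemma.

For the first functor it is enough that $\mathcal{I}\str\Pi(S)$ be homotopy
cofinal. A function $a$ is the same as a map $N\str(\Delta^1)^S$ preserving
the ends. Its partition refines $\pi$ exactly when this map lands in the
chain $Q$ of the cubes $(\Delta^1)^{S_1},\ldots,(\Delta^1)^{S_r}$ joined end
to end. So the category of these pairs presents the space of arrows of
$\mathbb{L}Q$ from the first vertex to the last. The inclusion of $Q$ into
the nerve of its poset of vertices is inner anodyne. To see this, take the
joining vertices one at a time, and attach the missing simplices through that
vertex along the horn at that vertex, in order of dimension. Hence
$\mathbb{L}Q$ is the nerve of this poset, and the space of arrows in question
is a point. \qed

By the additivity of little cubes (\cite{Dunn}; \cite{Lur}, Theorem 5.1.2.2)
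we have $E_m\otimes E_1\simeq E_{m+1}$. This gives our last statement.

\prop{Corollary}{If $P$ is any reduced $E_m$-operad in categories, then
$P^\flat$ is an $E_{m+1}$-operad.}

Starting from $M_1$, this recovers the theorem of \cite{BFSV}. Starting from
the operad of strict braided monoidal categories, it shows that such
categories with one further intermuting product, which shares the unit
object, are described by an $E_3$-operad.

\begin{thebibliography}{99}
\small

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Monoidal Functors, Species and
Hopf Algebras}, CRM Monograph Series 29, American Mathematical Society, 2010.

\bibitem{BFSV} C. Balteanu, Z. Fiedorowicz, R. Schw\"anzl and R. Vogt,
Iterated monoidal categories, \emph{Adv. Math.} 176 (2003), 277--349.

\bibitem{BS} S. Barkan and J. Steinebrunner, Segalification and the
Boardman--Vogt tensor product, arXiv:2301.08650.

\bibitem{Bat} M. A. Batanin, The Eckmann--Hilton argument and higher operads,
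\emph{Adv. Math.} 217 (2008), 334--385.

\bibitem{BM} A. Beuckelmann and I. Moerdijk, A small catalogue of
$E_n$-operads, arXiv:2212.03842.

\bibitem{CP} S. Lj. \v Cuki\'c and Z. Petri\'c, The $n$-fold reduced bar
construction, arXiv:1309.6209.

\bibitem{Day} B. Day, On closed categories of functors, in \emph{Reports of
the Midwest Category Seminar IV}, Lecture Notes in Math. 137, Springer, 1970,
1--38.

\bibitem{DP04} K. Do\v sen and Z. Petri\'c, \emph{Proof-Theoretical
Coherence}, KCL Publications, London, 2004.

\bibitem{DP} K. Do\v sen and Z. Petri\'c, Intermutation, \emph{Appl. Categ.
Structures} 20 (2012), 43--95; arXiv:math/0701325.

\bibitem{DS} D. Dugger and D. I. Spivak, Rigidification of quasi-categories,
\emph{Algebr. Geom. Topol.} 11 (2011), 225--261.

\bibitem{Dunn} G. Dunn, Tensor product of operads and iterated loop spaces,
\emph{J. Pure Appl. Algebra} 50 (1988), 237--258.

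\bibitem{FSV} Z. Fiedorowicz, M. Stelzer and R. M. Vogt, Rectification of
weak product algebras over an operad in \emph{Cat} and \emph{Top} and
applications, \emph{Algebr. Geom. Topol.} 16 (2016); arXiv:1311.2817.

\bibitem{FV} Z. Fiedorowicz and R. M. Vogt, An additivity theorem for the
interchange of $E_n$ structures, \emph{Adv. Math.} 273 (2015), 421--484.

\bibitem{GLF} R. Garner and I. L\'opez Franco, Commutativity, \emph{J. Pure
Appl. Algebra} 220 (2016), 1707--1751.

\bibitem{H} R. Haugseng, From analytic monads to $\infty$-operads through
Lawvere theories, arXiv:2301.01199.

\bibitem{Lur} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{May} J. P. May, \emph{The Geometry of Iterated Loop Spaces}, Lecture
Notes in Math. 271, Springer, 1972.

\bibitem{Mil} R. J. Milgram, Iterated loop spaces, \emph{Ann. of Math.} 84
(1966), 386--403.

\bibitem{PT} Z. Petri\'c and T. Trimble, Symmetric bimonoidal intermuting
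categories and $\omega\times\omega$ reduced bar constructions, \emph{Appl.
Categ. Structures} 22 (2014), 467--499.

\bibitem{R} C. Rezk, A model for the homotopy theory of homotopy theory,
\emph{Trans. Amer. Math. Soc.} 353 (2001), 973--1007.

\bibitem{Seg} G. Segal, Configuration-spaces and iterated loop-spaces,
\emph{Invent. Math.} 21 (1973), 213--221.

\bibitem{T} R. W. Thomason, Homotopy colimits in the category of small
categories, \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979), 91--109.

\end{thebibliography}

\end{document}
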